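\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\allowdisplaybreaks[4]
\newcommand\leqs{\leqslant}
\newcommand\geqs{\geqslant}
\newcommand\tr{\operatorname{tr}}

\title{Optimal Boundary Data for Interior Regularity\\ of Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regular the Dirichlet data must be for a solution of the $k$-Hessian equation, $3\leqs k\leqs n$, to be smooth in the interior. On a smooth uniformly $(k-1)$-convex domain, singularities cannot approach a boundary point near which the data are $C^{1,\beta}$ with $\beta>1-2/k$, however rough the data are elsewhere. The singular set lies in the $k$-convex hull of the remaining boundary points. Both the exponent and the hull are sharp. For $k<n$, countably many exceptional boundary points are harmless, in contrast with the Monge--Amp\`ere equation. The underlying strict convexity result holds for every Hessian measure with a positive lower bound. The proof rests on a Jacobi inequality for the tangential Laplacian.
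\end{abstract}

\section{Introduction}
The weak theory of $k$-Hessian equations is due to Trudinger and Wang \cite{TW1,TW2}, and the purely interior regularity of weak solutions has recently become well understood. For $k=2$, Li and Wu \cite{LW} proved the interior Hessian estimate in all dimensions. For general $k$, He \cite{He} bounded the gradient by a Wolff potential of the Hessian measure, so that solutions with bounded density are locally Lipschitz. When $k\geqs3$, the examples recalled in \cite{He} show that this cannot be improved without information on the boundary values. In this article we find out how much information is needed, and on which part of the boundary.

Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, and let $\Gamma_k=\{\sigma_1>0,\ldots,\sigma_k>0\}$. We apply both to symmetric matrices through their eigenvalues. A function $v\in C^2$ is \textit{admissible} if $D^2v\in\Gamma_k$, and we write $S_k[v]=\sigma_k(D^2v)$. As in \cite{TW2}, $\Phi^k(\Omega)$ is the convex cone of $k$-subharmonic functions and $\mu_k(u)$ is the $k$-Hessian measure of $u$. Throughout,
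\begin{align*}
3\leqs k\leqs n,
\end{align*}
and $\Omega\subset\mathbb{R}^n$ is a bounded smooth domain which is \textit{uniformly $(k-1)$-convex}, that is, the principal curvatures of $\partial\Omega$ lie in $\Gamma_{k-1}$. We study the problem
\begin{align}
\mu_k(u)=f\,dx\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega,
\label{eq11}
\end{align}
with $f$ positive and $\varphi$ continuous.

For the Monge--Amp\`ere equation the answer is classical. Following the work of Pogorelov, Urbas \cite{U88} proved interior smoothness for $\varphi\in C^{1,\beta}$ with $\beta>1-2/n$. Caffarelli \cite{Caf} obtained strict convexity under the same condition for rough densities. These results use the convexity of the solution, which confines singularities to segments.

For $k<n$ solutions need not be convex, and less is known. Caffarelli, Nirenberg and Spruck \cite{CNS} solved \eqref{eq11} for smooth data. Chou and Wang \cite{CW} proved a Pogorelov estimate, which gives smoothness wherever the solution can be strictly separated from a $k$-subharmonic function above it with the same boundary values. Extending the gradient estimate of Krylov \cite{Kry}, Zhou \cite{Z1,Z2} obtained interior $C^{1,1}$ bounds when $\varphi$ is $C^{1,1}$ on the whole boundary. Other criteria assume interior regularity of the solution itself: Urbas \cite{U01} requires $u\in W^{2,p}_{loc}$ with $p>k(n-1)/2$, and Jin, Liu and Zhang \cite{JLZ} recently showed that $u\in C^{1,\beta}_{loc}$ with $\beta>1-2/k$ suffices.

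To state our result, let $u\in\Phi^k(\Omega)\cap C^0(\overline\Omega)$. Let $U\geqs u$ be the solution of $\mu_k(U)=0$ with the same boundary values, and set
\begin{align*}
\mathcal{C}(u)=\{x\in\Omega:u(x)=U(x)\}.
\end{align*}
For $k=n$ this is the set where $u$ is not strictly convex. The \textit{$k$-convex hull} of a compact set $K\subset\partial\Omega$ is
\begin{align*}
\widehat K=\Big\{x\in\Omega:g(x)\leqs\max_Kg\ \text{ for all }g\in\Phi^k(\Omega)\cap C^0(\overline\Omega)\Big\},\qquad\widehat\emptyset=\emptyset.
\end{align*}
We call $x_0\in\partial\Omega$ a \textit{good point} for $\varphi$ if $\varphi$ is $C^1$ near $x_0$ and its gradient has there a modulus of continuity $\omega(r)=o(r^{1-2/k})$. This holds if $\varphi$ is $C^{1,\beta}$ near $x_0$ for some $\beta>1-2/k$.

\begin{thm}\label{thm11}
Let $u\in\Phi^k(\Omega)\cap C^0(\overline\Omega)$ satisfy $\mu_k(u)\geqs f_0\,dx$ for a constant $f_0>0$. Let $K\subset\partial\Omega$ be compact, and suppose that every point of $\partial\Omega\setminus K$ is good for $u|_{\partial\Omega}$. Then
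\begin{align}
\overline{\mathcal{C}(u)}\cap\partial\Omega\subset K\qquad\text{and}\qquad\mathcal{C}(u)\subset\widehat K.
\label{eq12}
\end{align}
If moreover $\mu_k(u)=f\,dx$ with $f\in C^{1,1}(\overline\Omega)$, then $u\in C^{3,\alpha}_{loc}(\Omega\setminus\mathcal{C}(u))$ for all $\alpha<1$, and $u$ is smooth in $\Omega\setminus\mathcal{C}(u)$ if $f$ is smooth.
\end{thm}

No upper bound on $\mu_k(u)$ is needed for \eqref{eq12}, and the measure may have a singular part.

\begin{corollary}\label{cor11}
In Theorem \ref{thm11}, the set $\mathcal{C}(u)$ is empty in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is empty;
\item[(ii)] $K$ lies in an affine subspace of dimension $n-k$;
\item[(iii)] $k<n$ and $K$ is countable.
\end{enumerate}
In these cases, for smooth positive $f$ on $\overline\Omega$, the solution of \eqref{eq11} belongs to $C^\infty(\Omega)$.
\end{corollary}

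These statements are sharp in every domain, by the example of Pogorelov and Urbas \cite{U90}. Assume $0\in\Omega$, write $x'=(x_1,\ldots,x_{k-1})$, and let $E=\{x'=0\}$. For small $\varepsilon$ and large $M$, the function
\begin{align*}
P=M|x'|^{2-2/k}(1+\varepsilon x_k^2)
\end{align*}
is convex in a slab containing $\overline\Omega$ and satisfies $\mu_k(P)\geqs dx$. Solve \eqref{eq11} with $f=1$ and $\varphi=P$. Since $|x'|^{2-2/k}$ has zero Hessian measure, comparison gives
\begin{align*}
P\leqs u\leqs U\leqs2M|x'|^{2-2/k}.
\end{align*}
The data belong to $C^{1,1-2/k}(\partial\Omega)$ and are smooth off $K=E\cap\partial\Omega$, while $u$ is singular on all of $E\cap\Omega=\widehat K$. Hence $o(r^{1-2/k})$ cannot be replaced by $O(r^{1-2/k})$, and the dimension in (ii) cannot be raised. For $k=n$ the set $K$ has two points, so (iii) fails for the Monge--Amp\`ere equation.

Theorem \ref{thm11} follows from an a priori estimate that is local along the boundary and linear in the data. Denote $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\nu=Dd$.

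\begin{thm}\label{thm12}
Let $x_0\in\partial\Omega$ and $B_R=B(x_0,R)$. There are constants $r,C>0$, depending only on $n,k,\Omega$ and $R$, with the following property. Let $v\in C^4(\overline\Omega\cap B_R)$ be admissible, with $S_k[v]$ equal to a positive constant, and set
\begin{align*}
\Lambda=\sup_{\Omega\cap B_R}|Dv|+\Vert v\Vert_{C^2(\partial\Omega\cap B_R)}.
\end{align*}
Then
\begin{align*}
\Delta v-v_{\nu\nu}\leqs C\Lambda\qquad\text{and}\qquad|D^2v|\leqs\frac{C\Lambda}{d}\qquad\text{in }\Omega\cap B_r.
\end{align*}
\end{thm}

The constant $C$ does not depend on $S_k[v]$, so the estimate also applies to the degenerate equation.

\begin{corollary}\label{cor12}
Let $u\in\Phi^k(\Omega)\cap C^0(\overline\Omega)$ solve \eqref{eq11} with constant $f\geqs0$. If $\varphi$ is $C^{1,\beta}$ near $x_0\in\partial\Omega$ for some $0<\beta\leqs1$, then $u\in C^{1,\beta}_{loc}(\Omega\cap B(x_0,r))$ for some $r>0$.
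\end{corollary}

The difficulty lies in the localization. Near the boundary, normal second derivatives can exceed tangential ones by a factor $1/d$. Since $d$ is a supersolution of the linearized equation, the influence of distant data on the tangential derivatives decays like $d$. These two effects cancel exactly, and no smallness is left to absorb the distant data. We improve the decay to $d^\gamma$ with $\gamma>1$, by means of a Jacobi inequality for the tangential Laplacian $\Delta v-v_{\nu\nu}$ (Proposition \ref{pro21}). It requires no semiconvexity and no restriction on $n$. Jacobi inequalities for the full Laplacian or the largest eigenvalue appear, for instance, in \cite{SY,Yan}. Our algebraic argument uses the recursion formula of Huisken and Sinestrari \cite{HS}. Differentiation along rotations and dilations is the device of Krylov and Zhou \cite{Kry,Z1}.

\begin{remark}
When $K$ is empty, the argument of Section 4 can also be run with Zhou's estimate in place of Theorem \ref{thm12}, although we have not found this consequence in the literature. The balance of scales in that argument is the one behind \cite{U88,JLZ}. The local statements need the estimates of Sections 2 and 3. Our results are optimal in the boundary data but not in the domain: unlike \cite{U88,Caf}, we do not treat boundaries of class $C^{1,\beta}$.
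\end{remark}

The paper is arranged as follows. Section 2 contains the algebraic estimates and the Jacobi inequality. Theorem \ref{thm12} is proved in Section 3. In Section 4 we deduce Theorem \ref{thm11} and the two corollaries.

\section{Jacobi Inequality for the Tangential Laplacian}
In Sections 2 and 3, $c$ and $C$ denote positive constants depending only on $n,k,\Omega$, unless stated otherwise.

\subsection{Algebraic Estimates}
Let $H\in\Gamma_k$ be diagonal, with eigenvalues $\lambda_1\geqs\cdots\geqs\lambda_n$. Set
\begin{gather*}
T=D\sigma_k(H),\qquad F=\frac{T}{\tr T},\qquad|\zeta|_F^2=F(\zeta,\zeta),\qquad\tau=\frac{\sigma_k(\lambda)}{\sigma_{k-1}(\lambda)},\\
s^2=\sum_{j\geqs k}\lambda_j^2,\qquad\ell_j=\max(\lambda_j,\lambda_{k-1}),\qquad\ell(\zeta)=\sum_j\ell_j\zeta_j^2.
\end{gather*}
Recall that $F>0$ and $\tr T=(n-k+1)\sigma_{k-1}$. For a symmetric matrix $X$ with $\tr(TX)=0$, let
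\begin{align*}
\mathcal{Q}(X)=-\frac{D^2\sigma_k(H)[X,X]}{\tr T}\geqs0.
\end{align*}

Write $q_m=\sigma_m/\sigma_{m-1}$, and let $(\mu|j)$ be the vector $\mu$ with its $j$-th entry deleted. We use the following standard facts, see \cite{HS,Wang}. Deleting an entry maps $\Gamma_m$ into $\Gamma_{m-1}$. On $\Gamma_m$, the function $q_m$ is concave and nondecreasing in each variable, and $\log\sigma_m$ is concave. Letting $\mu_j\to\infty$, we get
\begin{align}
q_m(\mu)\leqs q_{m-1}(\mu|j)\qquad\text{for }\mu\in\Gamma_m.
\label{eq21}
\end{align}
Hence $0<\tau\leqs\lambda_k+\cdots+\lambda_n$, and so
\begin{align}
\tau\leqs Cs,\qquad s\leqs C\lambda_k,\qquad\ell(\zeta)\leqs H(\zeta,\zeta)+C\lambda_{k-1}|\zeta|^2.
\label{eq22}
\end{align}

\begin{lemma}\label{lem21}
The following estimates hold.
\begin{enumerate}
\item[(i)] $F^{ii}\lambda_i^2\geqs cs^2$ for $i\leqs k$.
\item[(ii)] $F^{ii}\lambda_i^2\leqs C(s^2+\tau\ell_i)$ for all $i$. Consequently,
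\begin{align}
|FH|\leqs Cs,\qquad|H\zeta|_F^2\leqs Cs^2|\zeta|^2+C\tau\ell(\zeta).
\label{eq23}
\end{align}
\item[(iii)] If $\tr(TX)=0$, there is $r\in\mathbb{R}$ such that for all $\zeta\in\mathbb{R}^n$,
\begin{align*}
|X\zeta-rH\zeta|_F^2\leqs C\mathcal{Q}(X)\ell(\zeta)\qquad\text{and}\qquad\tau r^2\leqs C\mathcal{Q}(X).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1. Reduction to $q_2$.} For $\mu\in\Gamma_m$, Euler's identity gives the recursion of \cite{HS},
\begin{align*}
m\,q_m(\mu)=\sum_j\phi\big(\mu_j,q_{m-1}(\mu|j)\big),\qquad\phi(a,b)=\frac{ab}{a+b}.
\end{align*}
On $\{a+b>0\}$ the function $\phi$ is concave and nondecreasing in each variable, and $\phi_b=a^2/(a+b)^2$. Thus every summand is concave and nondecreasing. Keeping only the $j$-th one, we get
\begin{align*}
-mD^2q_m(\mu)\geqs-\phi_bD^2q_{m-1}(\mu|j),\qquad m\,\partial_lq_m(\mu)\geqs\phi_b\,\partial_lq_{m-1}(\mu|j)\quad(l\ne j).
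\end{align*}

Fix $i\leqs k-1$ and let $I=\{i,k,\ldots,n\}$. Starting from $\mu=\lambda$ and $m=k$, delete the indices $j\leqs k-1$, $j\ne i$, one at a time. At each stage \eqref{eq21} gives
\begin{align*}
0<q_{m-1}(\mu|j)\leqs\lambda_k+\cdots+\lambda_n\leqs C\lambda_j,
\end{align*}
so $\phi_b\geqs c$. We arrive at $q_2=\frac12(\sigma_1-|\mu|^2/\sigma_1)$ evaluated at $\mu=\lambda_I$, where $\lambda_i<\sigma_1(\lambda_I)\leqs C\lambda_i$. Differentiating $q_2$, we conclude that for $l\in I$ and $x\in\mathbb{R}^n$,
\begin{align}
\partial_lq_k(\lambda)\geqs c\,\frac{|\lambda_I|^2-\lambda_l^2}{\lambda_i^2},\qquad-D^2q_k(\lambda)[x,x]\geqs c\,\frac{|x_I-r_i\lambda_I|^2}{\lambda_i},
\label{eq24}
\end{align}
where $r_i=\sigma_1(x_I)/\sigma_1(\lambda_I)$.

\textbf{Step 2. Proof of (i) and (ii).} Since $T^{ll}\geqs\sigma_{k-1}\partial_lq_k$, the first inequality in \eqref{eq24} with $l=i$ gives (i) for $i\leqs k-1$. With $l=k$ it gives $F^{kk}\geqs c$, which is (i) for $i=k$ by \eqref{eq22}.

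The bound in (ii) is clear for $i\geqs k$. For $i\leqs k-1$ we use
\begin{align*}
\lambda_iT^{ii}=\sigma_k-\sigma_k(\lambda|i),\qquad|\sigma_k(\lambda|i)|\leqs C\,\frac{\lambda_1\cdots\lambda_{k-1}}{\lambda_i}\,s^2.
\end{align*}
Iterating $\sigma_{m-1}(\mu)\geqs\mu_1\sigma_{m-2}(\mu|1)$ on $\Gamma_m$ gives $\sigma_{k-1}\geqs\lambda_1\cdots\lambda_{k-1}$. Hence $F^{ii}\lambda_i\leqs C(\tau+s^2/\lambda_i)$. This proves (ii), and \eqref{eq23} follows with the help of \eqref{eq22}.

\textbf{Step 3. Proof of (iii).} Write $\mathcal{Q}=\mathcal{Q}(X)$. By the Cauchy--Schwarz inequality, it is enough to find $r$ such that $\tau r^2\leqs C\mathcal{Q}$ and
\begin{align}
F^{ii}(X-rH)_{ij}^2\leqs C\ell_j\mathcal{Q}\qquad\text{for all }i,j.
\label{eq25}
\end{align}
Let $x=(X_{11},\ldots,X_{nn})$. Then
\begin{align*}
\mathcal{Q}\tr T=-D^2\sigma_k(\lambda)[x,x]+\sum_{i\ne j}\sigma_{k-2}(\lambda|ij)X_{ij}^2,
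\end{align*}
and all terms are nonnegative. For $i\ne j$ we have $T^{ii}=\lambda_j\sigma_{k-2}(\lambda|ij)+\sigma_{k-1}(\lambda|ij)$. If the last term is positive, then $(\lambda|ij)\in\Gamma_{k-1}$, and \eqref{eq21} gives $q_{k-1}(\lambda|ij)\leqs C\lambda_{k-1}$. In either case $T^{ii}\leqs C\ell_j\sigma_{k-2}(\lambda|ij)$, which proves \eqref{eq25} for $i\ne j$.

For the diagonal entries we use two bounds. Since $D\sigma_k(\lambda)\cdot x=0$ and $\log\sigma_k=\log q_k+\log\sigma_{k-1}$, we have $-D^2\sigma_k[x,x]\geqs-\sigma_{k-1}D^2q_k[x,x]$. By \eqref{eq24},
\begin{align}
|x_I-r_i\lambda_I|^2\leqs C\lambda_i\mathcal{Q}\qquad(i\leqs k-1).
\label{eq26}
\end{align}
Next, by the hyperbolicity of $\sigma_k$,
\begin{align*}
\sigma_k(\lambda+tx)=\sigma_k(\lambda)\prod_l(1+t\theta_l),\qquad\theta_l\in\mathbb{R},\quad\sum_l\theta_l=0.
\end{align*}
Thus $\theta=\max|\theta_l|$ satisfies $\tau\theta^2\leqs C\mathcal{Q}$. For $|t|\theta<1$ we have $\lambda\pm tx\in\Gamma_k$. Hence $\lambda_I\pm tx_I\in\Gamma_2$, and so $|\lambda_I\pm tx_I|\leqs\sigma_1(\lambda_I\pm tx_I)$. Adding these two inequalities gives $|x_I|\leqs C\theta\lambda_i$. Therefore
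\begin{align}
\tau r_i^2\leqs C\mathcal{Q},\qquad\tau x_i^2\leqs C\lambda_i^2\mathcal{Q}\qquad(i\leqs k-1).
\label{eq27}
\end{align}

Take $r=r_{k-1}$. Then \eqref{eq26} gives \eqref{eq25} for $i=j\geqs k-1$. Let $i\leqs k-2$. Comparing the entries $k,\ldots,n$ in \eqref{eq26} for the indices $i$ and $k-1$, we find $(r-r_i)^2s^2\leqs C\lambda_i\mathcal{Q}$. Together with \eqref{eq26} and \eqref{eq27}, this yields
\begin{align*}
(x_i-r\lambda_i)^2\leqs C\mathcal{Q}\min\Big(\frac{\lambda_i^3}{s^2},\frac{\lambda_i^2}{\tau}\Big).
\end{align*}
Multiplying by $F^{ii}\leqs C(s^2/\lambda_i^2+\tau/\lambda_i)$, we obtain \eqref{eq25} for $i=j$.
\end{proof}

\subsection{Differentiation Along Similarities}
From now on, $v$ is an admissible $C^4$ function with constant $S_k[v]>0$. We use the above notation for $H=D^2v$, and set $L=F^{ij}\partial_{ij}$. For a vector field $Z$ we write $v_{ZZ}=D^2v(Z,Z)$.

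\begin{lemma}\label{lem22}
Let $Z(y)=\xi+A(y-x)$, where $A=aI+\Theta$, $a\in\mathbb{R}$, and $\Theta$ is skew-symmetric. Then at $x$,
\begin{align}
L(v_{ZZ})\geqs-Cs|A|^2.
\label{eq28}
\end{align}
If $a=0$, then $X=\partial_\xi H+H\Theta-\Theta H$ satisfies $\tr(TX)=0$, and
\begin{align}
L(v_{ZZ})\geqs\mathcal{Q}(X)-Cs|\Theta|^2.
\label{eq29}
\end{align}
\end{lemma}
\begin{proof}
The functions $v^t(y)=v(x+t\xi+e^{tA}(y-x))$ satisfy $S_k[v^t]=e^{2kat}S_k[v]$. Their derivatives at $t=0$ are
\begin{align*}
\dot v=Z\cdot Dv,\qquad\ddot v=v_{ZZ}+Dv\cdot A^2(y-x).
\end{align*}
Since $\log S_k[v^t]$ is linear in $t$ and $\log\sigma_k$ is concave, we have $L\ddot v\geqs0$. If $a=0$, then $D^2\dot v(x)=X$, and differentiating the equation gives $\tr(TX)=0$ and $L\ddot v=\mathcal{Q}(X)$ at $x$. Finally, at $x$,
\begin{align*}
L\big(Dv\cdot A^2(y-x)\big)=2\tr(FHA^2),
\end{align*}
which is bounded by $Cs|A|^2$ in view of \eqref{eq23}.
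\end{proof}

\subsection{The Jacobi Inequality}
By uniform $(k-1)$-convexity, there are $d_0\in(0,1)$ and $c_0,C_0>0$ such that $d$ is smooth in the collar $\{d\leqs d_0\}$ and $C_0\,\nu\otimes\nu-D^2d-c_0I\in\Gamma_k$ there. Since $\tr(FM)\geqs0$ for $M\in\Gamma_k$,
\begin{align}
Ld\leqs-c_0+C_0p,\qquad\text{where }p=F(\nu,\nu).
\label{eq210}
\end{align}
In the collar, define the \textit{tangential Laplacian}
\begin{align*}
w=\Delta v-v_{\nu\nu}.
\end{align*}
Let $B$ be the restriction of the form $H$ to $\nu^\perp$, and let $b$ be the component of $H\nu$ in $\nu^\perp$. Since $k\geqs3$, we have $B\in\Gamma_{k-1}\subset\Gamma_2$, so $w=\tr B>|B|$. By interlacing, $\lambda_{k-1}\leqs\lambda_2\leqs w$. Hence \eqref{eq22} gives $H+CwI\geqs0$ and
\begin{align}
s\leqs Cw,\qquad w\leqs C\lambda_1,\qquad|b|^2\leqs Cw\lambda_1,\qquad\ell(\zeta)\leqs Cw|\zeta|^2\quad\text{for }\zeta\perp\nu.
\label{eq211}
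\end{align}

\begin{proposition}\label{pro21}
There is $\varepsilon_0>0$ such that, in the collar and for every $0<\varepsilon\leqs\varepsilon_0$,
\begin{align}
Lw\geqs\varepsilon\frac{|Dw|_F^2}{w}-C\varepsilon\lambda_1-\frac{C}{\varepsilon}w.
\label{eq212}
\end{align}
\end{proposition}
\begin{proof}
Fix $x$ and choose coordinates with $e_n=\nu(x)$. Greek indices run from $1$ to $n-1$. The vectors $\kappa_\alpha=D^2d(x)e_\alpha$ are orthogonal to $e_n$. Define
\begin{align*}
\Theta_\alpha y=y_n\kappa_\alpha-(\kappa_\alpha\cdot y)e_n,\qquad Z_\alpha(y)=e_\alpha+\Theta_\alpha(y-x).
\end{align*}
Let $X_\alpha$ be the corresponding matrices in Lemma \ref{lem22}, and set
\begin{align*}
\mathcal{Q}=\sum_\alpha\mathcal{Q}(X_\alpha),\qquad E^2=w(\mathcal{Q}+\lambda_1).
\end{align*}

\textbf{Step 1.} We claim that
\begin{align}
|Dv_{\alpha\beta}|_F\leqs CE\qquad\text{for all }\alpha,\beta.
\label{eq213}
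\end{align}
We have $X_\alpha e_\beta=Dv_{\alpha\beta}+H\Theta_\alpha e_\beta-\Theta_\alpha He_\beta$. By \eqref{eq23} and \eqref{eq211}, the last two terms have $F$-norm at most $C\sqrt{w\lambda_1}$. Thus Lemma \ref{lem21}(iii) gives numbers $r_\alpha$ with
\begin{align}
|Dv_{\alpha\beta}-r_\alpha He_\beta|_F\leqs CE,\qquad\tau r_\alpha^2\leqs C\mathcal{Q}.
\label{eq214}
\end{align}
Since $v_{\alpha\beta}=v_{\beta\alpha}$, it follows that $|r_\alpha He_\beta-r_\beta He_\alpha|_F\leqs CE$. Let $r=\sum r_\alpha e_\alpha$, which we may assume to be nonzero. Contracting with $r_\alpha\zeta_\beta/|r|$, we get
\begin{align*}
|r|\,|H\zeta|_F\leqs CE\qquad\text{for every unit vector }\zeta\perp e_n,r.
\end{align*}
The space of such $\zeta$ has codimension two, so it meets the span of the first three eigenvectors of $H$. As $k\geqs3$, Lemma \ref{lem21}(i) then gives $|r|s\leqs CE$. By \eqref{eq23}, \eqref{eq211} and \eqref{eq214},
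\begin{align*}
|r|^2|He_\beta|_F^2\leqs C|r|^2(s^2+\tau w)\leqs CE^2.
\end{align*}
This proves \eqref{eq213}. Since $Dw=\sum_\alpha Dv_{\alpha\alpha}-2D^2d\,b$, we also obtain
\begin{align}
|Dw|_F^2\leqs Cw(\mathcal{Q}+\lambda_1).
\label{eq215}
\end{align}

\textbf{Step 2.} Differentiating $|\nu|^2=1$ twice gives $\nu\cdot L\nu=-\sum_\alpha|\kappa_\alpha|_F^2$. Hence at $x$,
\begin{align*}
Lw=\sum_\alpha\Big(Lv_{\alpha\alpha}-4F(\kappa_\alpha,Dv_{\alpha n})+2v_{nn}|\kappa_\alpha|_F^2\Big)+O(|b|+w).
\end{align*}
On the other hand, direct computation gives
\begin{align*}
L(v_{Z_\alpha Z_\alpha})={}&Lv_{\alpha\alpha}-4F(\kappa_\alpha,Dv_{\alpha n})+2v_{nn}|\kappa_\alpha|_F^2\\
&+4\sum_\beta(\kappa_\alpha\cdot e_\beta)F(e_n,Dv_{\alpha\beta})+O(|b|+w).
\end{align*}
The terms containing $Dv_{\alpha n}$ and $v_{nn}$ agree. By \eqref{eq29}, \eqref{eq211} and \eqref{eq213},
\begin{align*}
Lw\geqs\mathcal{Q}-CE\geqs\tfrac12\mathcal{Q}-C\sqrt{w\lambda_1}.
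\end{align*}
For small $\varepsilon$, \eqref{eq215} gives $\frac12\mathcal{Q}\geqs\varepsilon|Dw|_F^2/w-C\varepsilon\lambda_1$. Since $\sqrt{w\lambda_1}\leqs\varepsilon\lambda_1+w/\varepsilon$, we obtain \eqref{eq212}.
\end{proof}

\section{Local Hessian Estimates}
We prove Theorem \ref{thm12} by combining three maximum principles. In each lemma, $v$ only needs to be defined on the closure of the region that appears in the statement.

\subsection{Estimate on the Normal Derivative}
For $x_1\in\Omega$ with $t=d(x_1)\leqs d_0/2$, let
\begin{align*}
P(x_1)=\big\{y\in\Omega:|d(y)-t|<t/2,\ |y-x_1|<\sqrt t\big\}.
\end{align*}

\begin{lemma}\label{lem31}
We have $\lambda_1(x_1)\leqs Ct^{-1}\sup_{P(x_1)}w$.
\end{lemma}
\begin{proof}
Multiplying $v$ by a constant, we assume $w\leqs1$ in $P(x_1)$. Then $B\leqs I$, so
\begin{align*}
\mathcal{N}(y)=\max\big\{v_{\xi\xi}(y)-2|\xi|^2:\xi\cdot\nu(y)=1\big\}
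\end{align*}
is finite and continuous on $\overline{P(x_1)}$. Let
\begin{align*}
\chi=1-\frac{4(d-t)^2}{t^2}-\frac{|y-x_1|^2}{t},\qquad Q=\max_{\{\chi\geqs0\}}t\chi^2\mathcal{N}.
\end{align*}
Since $\lambda_1\leqs2+\mathcal{N}_+$, it suffices to show $Q\leqs C$. Suppose that $Q$ is large and is attained at the point $x$ and the vector $\xi$. With $h=Q/(t\chi^2)$, we have in $\{\chi>0\}$
\begin{align}
H\leqs2I+h\,\nu\otimes\nu,
\label{eq31}
\end{align}
with equality at $x$ in the direction $\xi$. The computations below take place at $x$, where $h\geqs Q/t\geqs Q$.

Equality in \eqref{eq31} gives $H\xi=2\xi+h\nu$. The tangential part of this identity reads $(2I-B)(\xi-\nu)=b$. As $|b|^2\leqs C\lambda_1\leqs Ch$, we get $|\xi|^2\leqs Ch$. Then $\ell(\xi)\leqs Ch$ by \eqref{eq22}, and $|H\xi|_F^2\leqs Ch$ by \eqref{eq23}. Therefore $h^2p=|H\xi-2\xi|_F^2\leqs Ch$, that is,
\begin{align*}
p\leqs C/h\leqs Ct/Q.
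\end{align*}
In particular, $Ld\leqs-c_0/2$ by \eqref{eq210}. Moreover $|D\chi|_F^2+|L\chi|\leqs C(p/t^2+1/t)\leqs C/t$, and hence
\begin{align*}
|Dh|_F^2\leqs Ch^3/Q,\qquad Lh\leqs Ch^2/Q.
\end{align*}

Let $\kappa=D^2d(x)\xi$, and let $\mu\in(0,1)$ be a constant to be chosen. Take $Z$ as in Lemma \ref{lem22}, with
\begin{align*}
a=\mu h(x),\qquad\Theta y=(\nu(x)\cdot y)\kappa-(\kappa\cdot y)\nu(x).
\end{align*}
Then $|A|^2\leqs C(\mu^2h^2+h)$. The function $q=Z\cdot\nu$ satisfies at $x$
\begin{align*}
q=1,\qquad Dq=a\nu,\qquad Lq\leqs2aLd+C|\xi|\leqs-c_0\mu h+C\sqrt h.
\end{align*}
By \eqref{eq31}, the function $v_{ZZ}-2|Z|^2-hq^2$ has a local maximum at $x$. Using \eqref{eq28} and $s\leqs C$, we get
\begin{align*}
0&\leqs C|A|^2+Lh+4aF(Dh,\nu)+2ha^2p+2hLq\\
&\leqs h^2\big(C\mu^2-2c_0\mu+CQ^{-1/2}\big).
\end{align*}
Fixing $\mu$ small, we conclude that $Q\leqs C$.
\end{proof}

\subsection{Decay in the Boundary Layer}
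The point of the next lemma is that the exponent $N+3$ is larger than $N$.

\begin{lemma}\label{lem32}
There are $N\geqs5$ and $\eta_0>0$ with the following property. Let $0<\eta\leqs\eta_0$, and let $x_1\in\overline\Omega$ satisfy $d(x_1)\leqs2\eta^N$. Suppose that
\begin{align*}
w\leqs M\ \text{ in }\overline\Omega\cap\overline B(x_1,2\eta),\qquad w\leqs\eta^{2N}M\ \text{ on }\partial\Omega\cap\overline B(x_1,2\eta).
\end{align*}
Then $w(x_1)\leqs C\eta^{N+3}M$.
\end{lemma}
\begin{proof}
Let $\varepsilon\leqs\min(\varepsilon_0,1)$ be a small constant to be fixed. Define $\gamma\in(1,2)$ by $\gamma(\gamma-1)=\varepsilon/216$, and choose $N\geqs5$ with $(N-5)\gamma\geqs N+3$. For $z\geqs0$ let
\begin{align*}
g(z)=1+\sqrt z+z^\gamma,\qquad\vartheta=\frac{zg'}{g}\in[0,2),\qquad m=\frac{z^2g''}{g}.
\end{align*}
If $z\leqs1$, then $\vartheta\geqs\sqrt z/6$ and $m\leqs-\vartheta/20$. If $z\geqs1$, then $\vartheta\geqs1/3$ and $m\leqs\varepsilon/216$. In both cases,
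\begin{align}
m-\frac{\varepsilon\vartheta^3}{4}\leqs-\frac{\varepsilon\vartheta}{432}.
\label{eq32}
\end{align}

Consider the barrier
\begin{align*}
h=M\eta^{(N-5)\gamma}g(z)e^{\phi},\qquad z=\frac{d}{\eta^N},\qquad\phi=\frac{|y-x_1|^2}{\eta^3}.
\end{align*}
It suffices to prove $w\leqs h$ in $\overline\Omega\cap\overline B(x_1,2\eta)$. Suppose that $w/h$ attains a maximum greater than $1$ at $x$. For small $\eta$, we have $h\geqs M$ if $d\geqs\eta^5$ or $|y-x_1|\geqs\eta$. Also $h\geqs\eta^{2N}M$ everywhere. Hence
\begin{align*}
0<d(x)<\eta^5,\qquad|x-x_1|<\eta.
\end{align*}
The set $P(x)$ is therefore contained in $B(x_1,2\eta)$, and $h\leqs Ch(x)$ on it, with $C$ independent of $\varepsilon$. Thus $w\leqs Cw(x)$ on $P(x)$, and Lemma \ref{lem31} gives $\lambda_1\leqs Cw/d$ at $x$.

At $x$ we have $Dw/w=\vartheta\nu/d+D\phi$, and
\begin{align*}
\frac{Lw}{w}\leqs\frac{Lh}{h}=\frac{mp}{d^2}+\frac{\vartheta}{d}Ld+\frac{2\vartheta}{d}F(\nu,D\phi)+|D\phi|_F^2+L\phi.
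\end{align*}
Apply Proposition \ref{pro21} with the parameter $\varepsilon\vartheta/2$. It gives
\begin{align*}
\frac{Lw}{w}\geqs\frac{\varepsilon\vartheta^3p}{4d^2}-|D\phi|_F^2-\frac{C\varepsilon\vartheta}{d}-\frac{C}{\varepsilon\vartheta}.
\end{align*}
We combine these two inequalities with \eqref{eq210} and \eqref{eq32}. Since $|D\phi|\leqs2\eta^{-2}$ and $L\phi=2\eta^{-3}$, we get
\begin{align*}
\frac{(c_0-C\varepsilon)\vartheta}{d}+\frac{\varepsilon\vartheta p}{432d^2}\leqs\frac{C_0\vartheta p}{d}+\frac{4\vartheta\sqrt p}{\eta^2d}+\frac{C}{\eta^4}+\frac{C}{\varepsilon\vartheta}.
\end{align*}
Now fix $\varepsilon$ with $C\varepsilon\leqs c_0/2$. For small $\eta$, the terms containing $p$ are absorbed into the left side at the cost of a further multiple of $\eta^{-4}$. Hence
\begin{align*}
\frac{\vartheta}{d}\leqs C\Big(\frac{1}{\eta^4}+\frac1\vartheta\Big).
\end{align*}
If $z\geqs1$, this gives $\eta^{-5}\leqs C\eta^{-4}$. If $z\leqs1$, multiplying by $\sqrt z$ gives $\eta^{-N}\leqs C\eta^{-4}$. Both are impossible for small $\eta$.
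\end{proof}

\subsection{A Pogorelov Estimate with Boundary Term}
By \cite{CNS}, the problem $S_k[u]=1$ with zero boundary values has an admissible solution in $C^\infty(\overline\Omega)$. Let $\psi$ be a large negative multiple of it, so that
\begin{align*}
cd\leqs\psi\leqs Cd,\qquad-D^2\psi-I\in\Gamma_k\qquad\text{in }\overline\Omega.
\end{align*}
For $x_0\in\partial\Omega$ and $0<\sigma\leqs1$, define
\begin{align*}
\varrho=|x-x_0|^2+3\psi,\qquad\Omega_\sigma=\{x\in\overline\Omega:\varrho<\sigma\}.
\end{align*}
Then $L\varrho\leqs-1$. The following is a variant of the estimate of Chou and Wang \cite{CW}.

\begin{lemma}\label{lem33}
Let $G=\sigma-\varrho$ and $\delta>0$. If $|Dv|\leqs\Lambda$ in $\Omega_\sigma$, then
\begin{align*}
\sup_{\Omega_\sigma\cap\{d\geqs\delta\}}G^2\lambda_1\leqs C\Lambda+C\sup_{\Omega_\sigma\cap\{d=\delta\}}\lambda_1.
\end{align*}
\end{lemma}
\begin{proof}
Assume $\Lambda=1$, and let $\phi=2\log G+|Dv|^2/16$. It suffices to bound $G^2\lambda_1$ at a maximum point $x$ of $\lambda_1e^\phi$ with $d(x)>\delta$. Let $H(x)$ be diagonal with $v_{11}=\lambda_1$. At $x$, write
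\begin{align*}
D\phi=\zeta+\omega,\qquad\zeta=\frac{2DG}{G},\qquad\omega=\frac{HDv}{8},\qquad\zeta'=\zeta-\zeta_1e_1,\qquad J=\tr(FH^2).
\end{align*}
Since $LDv=0$, $LG\geqs1$ and $G\leqs1$, we have
\begin{align*}
|\omega|_F^2\leqs\frac{J}{64},\qquad L\phi\geqs2-\frac12|\zeta|_F^2+\frac J8.
\end{align*}

Take $Z$ as in Lemma \ref{lem22}, with $\xi=e_1$, $a=0$ and $\Theta y=(\zeta'\cdot y)e_1-y_1\zeta'$. At $x$,
\begin{align*}
e^\phi L(|Z|^2e^{-\phi})&=2|\zeta'|_F^2+2F^{11}|\zeta'|^2-4F(\zeta',D\phi)+|D\phi|_F^2-L\phi\\
&\leqs-\frac12|\zeta'|_F^2+4|\omega|_F^2+2F^{11}|\zeta|^2-L\phi\\
&\leqs3F^{11}|\zeta|^2-\frac{J}{16}-2.
\end{align*}
The function $v_{ZZ}-(\lambda_1e^\phi)(x)\,|Z|^2e^{-\phi}$ has a local maximum at $x$. Hence \eqref{eq28} gives
\begin{align*}
\lambda_1\Big(2+\frac{J}{16}\Big)\leqs C\big(s+F^{11}\lambda_1\big)G^{-2}.
\end{align*}
By Lemma \ref{lem21}, $J\geqs cs^2$ and $F^{11}\lambda_1\leqs Cs$. Thus $G^2\lambda_1\leqs Cs/(1+s^2)\leqs C$.
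\end{proof}

\subsection{Proof of Theorem \ref{thm12}}
Here the constants may also depend on $R$. Fix $\sigma_*\in(0,1)$ so small that the closure of $\Omega_{\sigma_*}$ lies in $B_R\cap\{d<d_0/2\}$. Let $l\geqs1$ be a Lipschitz constant of $\varrho$ on $\overline\Omega$, and define
\begin{align*}
\mathcal{M}(\sigma)=\sup_{\Omega_\sigma}w<\infty\qquad(\sigma\leqs\sigma_*).
\end{align*}
On $\partial\Omega$, the function $w$ differs from the Laplace--Beltrami operator applied to $v$ by a bounded multiple of $v_\nu$. So $w\leqs C_1\Lambda$ on $\partial\Omega\cap B_R$.

We claim that for $\eta\leqs\eta_0$ and $\sigma+4l\eta\leqs\sigma_*$,
\begin{align}
\mathcal{M}(\sigma)\leqs C\eta\,\mathcal{M}(\sigma+4l\eta)+C\eta^{-2N}\Lambda.
\label{eq33}
\end{align}
Let $M=\mathcal{M}(\sigma+4l\eta)$ and $\delta=\eta^N$. If $\eta^{2N}M\leqs C_1\Lambda$, there is nothing to prove. Otherwise Lemma \ref{lem32} applies and gives
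\begin{align}
w\leqs C\eta^{N+3}M\qquad\text{in }\Omega_{\sigma+2l\eta}\cap\{d\leqs2\delta\}.
\label{eq34}
\end{align}
By Lemma \ref{lem31}, it follows that $\lambda_1\leqs C\eta^3M$ on $\Omega_{\sigma+l\eta}\cap\{d=\delta\}$. We now apply Lemma \ref{lem33} in $\Omega_{\sigma+l\eta}$. Its cutoff is at least $\eta$ on $\Omega_\sigma$, so
\begin{align*}
w\leqs C\lambda_1\leqs C\eta^{-2}\Lambda+C\eta M\qquad\text{in }\Omega_\sigma\cap\{d\geqs\delta\}.
\end{align*}
Together with \eqref{eq34}, this proves \eqref{eq33}.

Choose $\eta_*\leqs\eta_0$ with $C\eta_*\leqs4^{-N}/2$ and $8l\eta_*\leqs\sigma_*/2$. Starting from $\sigma=\sigma_*/2$, iterate \eqref{eq33} with $\eta=2^{-j}\eta_*$ for $j=0,1,\ldots$. The error terms form a convergent geometric series, and the remainder tends to zero since $\mathcal{M}(\sigma_*)<\infty$. Hence $\mathcal{M}(\sigma_*/2)\leqs C\Lambda$.

Finally, choose $r$ so small that $P(x)\subset\Omega_{\sigma_*/2}$ for all $x\in\Omega\cap B_r$. Lemma \ref{lem31} then gives $|D^2v|\leqs C\lambda_1\leqs C\Lambda/d$ in $\Omega\cap B_r$. \hfill$\square$

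\section{Interior Regularity}
We use the following known results.
\begin{enumerate}
\item[(a)] For smooth $f>0$ on $\overline\Omega$ and smooth $\varphi$, problem \eqref{eq11} has an admissible solution in $C^\infty(\overline\Omega)$ \cite{CNS}.
\item[(b)] If $u_1,u_2$ are $k$-subharmonic in a bounded open set and continuous on its closure, with $\mu_k(u_1)\geqs\mu_k(u_2)$ and $u_1\leqs u_2$ on the boundary, then $u_1\leqs u_2$ \cite{TW1}. By comparison with multiples of $\psi$, solutions of \eqref{eq11} depend continuously on $\varphi$ and $f^{1/k}$ in the uniform norm, with a linear bound. In particular, $U$ exists and is a uniform limit of smooth admissible functions.
\item[(c)] Admissible solutions with bounded oscillation and bounded $\Vert f^{1/k}\Vert_{C^{0,1}}$ have locally bounded gradient. For constant $f$, $|Dv(x)|\leqs Cr^{-1}\operatorname{osc}_{B(x,r)}v$ \cite{Tr,CW}.
\item[(d)] Let $v,g$ be smooth and admissible on the closure of a bounded open set $V$, with $S_k[v]=f\geqs f_0>0$, $g>v$ in $V$, and $g=v$ on $\partial V$. Then $(g-v)^4|D^2v|\leqs C$, where $C$ depends on $n,k,f_0$, $\Vert f\Vert_{C^{1,1}}$ and $\sup_V(|Dv|+|Dg|)$ \cite[Theorem 4.1]{CW}.
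\end{enumerate}

\subsection{Approximation of the Boundary Data}
\begin{proposition}\label{pro41}
Let $\varphi\in C^0(\partial\Omega)$ be $C^1$ near $x_0$, and let $\omega$ be a modulus of continuity of its gradient in a boundary chart at $x_0$. Given $f_1>0$, there are $r_0,C>0$ with the following property. For every constant $f\in(0,f_1]$ and every $\rho\in(0,r_0)$, there is an admissible $v\in C^\infty(\overline\Omega)$ with $S_k[v]=f$ such that
\begin{align*}
|v-\varphi|\leqs C\rho^2\Lambda_\rho\ \text{ on }\partial\Omega,\qquad|D^2v|\leqs\frac{C\Lambda_\rho}{d}\ \text{ in }\Omega\cap B(x_0,r_0),
\end{align*}
where $\Lambda_\rho=1+\omega(\rho)/\rho$.
\end{proposition}
\begin{proof}
Mollify $\varphi$ at scale $\rho$ in the chart, using an even kernel. Away from $x_0$, approximate $\varphi$ uniformly to within $\rho^2$ by a smooth function. A fixed partition of unity then gives $\varphi_\rho\in C^\infty(\partial\Omega)$ with
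\begin{align*}
\Vert\varphi_\rho-\varphi\Vert_{L^\infty(\partial\Omega)}\leqs C\rho^2\Lambda_\rho,\qquad\Vert\varphi_\rho\Vert_{C^2(\partial\Omega\cap B_R)}\leqs C\Lambda_\rho,
\end{align*}
where $B_R=B(x_0,R)$ is a fixed small ball. Let $v$ solve $S_k[v]=f$ with boundary values $\varphi_\rho$.

Extend $\varphi_\rho$ constantly along normals to a function $\Psi$ near $x_0$. Let $\chi$ be a cutoff supported in $B_{3R/4}$ and equal to $1$ on $B_{R/2}$. The functions
\begin{align*}
\Psi^\pm=\chi\Psi\pm(1-\chi)\sup|\varphi_\rho|
\end{align*}
have $C^2(\overline\Omega)$ norm at most $C\Lambda_\rho$, and $\Psi^-\leqs v\leqs\Psi^+$ on $\partial\Omega$. For large $C$, the function $\Psi^--C\Lambda_\rho\psi$ is a subsolution and $\Psi^++C\Lambda_\rho\psi$ is superharmonic. Hence $|v-\Psi|\leqs C\Lambda_\rho d$ in $\Omega\cap B_{R/2}$. Applying (c) on the balls $B(x,d(x)/2)$, we get $|Dv|\leqs C\Lambda_\rho$ in $\Omega\cap B_{R/4}$. The Hessian bound now follows from Theorem \ref{thm12}.
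\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor12}.}
Apply Proposition \ref{pro41} with the constant $f+\rho^{2k}$. Here $\Lambda_\rho\leqs C\rho^{\beta-1}$, so (b) gives $|u-v|\leqs C\rho^{1+\beta}$ in $\Omega$. For $x\in\Omega$ near $x_0$ and $|h|=\rho\leqs d(x)/2$, it follows that
\begin{align*}
|u(x+h)+u(x-h)-2u(x)|\leqs C|h|^{1+\beta}/d(x).
\end{align*}
This is the second difference characterization of $C^{1,\beta}_{loc}$. \hfill$\square$

\subsection{Completion of the Proof}
\noindent\textbf{Proof of Theorem \ref{thm11}.}
Write $\mathcal{C}=\mathcal{C}(u)$ and $\varphi=u|_{\partial\Omega}$.

\textbf{Step 1. Separation near good points.} Let $x_0$ be a good point. Take $r_0$ and $v$ from Proposition \ref{pro41} with $f=f_0$, and put $\epsilon=C\rho^2\Lambda_\rho$. By (b),
\begin{align*}
u-\epsilon\leqs v\leqs U+\epsilon\qquad\text{in }\Omega.
\end{align*}
Fix $x\in\Omega\cap B(x_0,r_0/2)$ and let $r=d(x)/2$. In $B(x,r)$ we have $|D^2v|\leqs C\Lambda_\rho/r$. Set $\theta=c(r/\Lambda_\rho)^{k-1}$, where $c$ is small and independent of $\rho$. For $0\leqs t\leqs2\theta$,
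\begin{align*}
\sigma_k(D^2v-tI)\geqs f_0-Ct(\Lambda_\rho/r)^{k-1}>0.
\end{align*}
By continuity in $t$, the function $v+\theta(r^2-|y-x|^2)$ is admissible in $B(x,r)$. It is at most $U+\epsilon$ on $\partial B(x,r)$, and hence also at $x$. Therefore
\begin{align*}
U(x)-u(x)\geqs\theta r^2-2\epsilon=\Lambda_\rho^{1-k}\big(c\,r^{k+1}-2C\rho^2\Lambda_\rho^k\big).
\end{align*}
Since $\omega(\rho)=o(\rho^{1-2/k})$, we have $\rho^2\Lambda_\rho^k\to0$ as $\rho\to0$. Thus $U(x)>u(x)$, and $\mathcal{C}$ does not meet $B(x_0,r_0/2)$. This proves
\begin{align*}
K':=\overline{\mathcal{C}}\cap\partial\Omega\subset K.
\end{align*}

\textbf{Step 2. The hull.} We show that $\mathcal{C}\subset\widehat{K'}$. Otherwise there are $x_1\in\mathcal{C}$ and $g\in\Phi^k(\Omega)\cap C^0(\overline\Omega)$ with $g(x_1)>0$ and $g<0$ on $K'$. The compact set $\overline{\mathcal{C}}\cap\{g\geqs0\}$ does not meet $\partial\Omega$, so it lies in an open set $V\Subset\Omega$. On the compact set $\partial V\cap\{g\geqs0\}$ we have $U>u$. Hence $u+\epsilon g\leqs U$ on $\partial V$ for small $\epsilon>0$. By (b) the same inequality holds at $x_1$, which contradicts $u(x_1)=U(x_1)$. This completes the proof of \eqref{eq12}.

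\textbf{Step 3. Regularity.} Let $\mu_k(u)=f\,dx$ with $f\in C^{1,1}(\overline\Omega)$. By (a) and (b), $u$ is a uniform limit of smooth admissible functions $u_j$, such that the $S_k[u_j]\geqs f_0/2$ are bounded in $C^{1,1}$. Let $x_1\in\Omega\setminus\mathcal{C}$ and $6\delta=U(x_1)-u(x_1)$. Choose a smooth admissible $g$ with $|g-U|\leqs\delta$. When $|u_j-u|\leqs\delta$, we have
\begin{align*}
V_j:=\{g-3\delta>u_j\}\subset\{U-u>\delta\}\Subset\Omega,
\end{align*}
and $g-3\delta-u_j\geqs\delta/2$ in a fixed neighborhood of $x_1$. By (c) and (d), the Hessians $D^2u_j$ are uniformly bounded in that neighborhood. The equation is then uniformly elliptic there, and the Evans--Krylov and Schauder estimates give the stated regularity. \hfill$\square$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor11}.}
Suppose that $\mathcal{C}\ne\emptyset$. By Step 2 above, $\mathcal{C}\subset\widehat{K'}$, so $K'\subset K$ is nonempty. This settles case (i).

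In case (ii), write $x=(y,z)\in\mathbb{R}^k\times\mathbb{R}^{n-k}$ with $K\subset\{y=0\}$. Testing with $g=|y|^2$ shows that $\mathcal{C}\subset\{y=0\}$. Let $(0,z_1)\in\mathcal{C}$. For large $M$, the function $g=M|y|^2-|z-z_1|^2$ is admissible. It vanishes at $(0,z_1)$ and is negative on $K$, a contradiction.

In case (iii), enumerate $K'=\{y_1,y_2,\ldots\}$ and let $\alpha=1-1/k$. Since $k<n$, the function $|x|^\alpha$ is $k$-subharmonic. We construct
\begin{align*}
g=\sum_i\epsilon_i|x-y_i|^\alpha,\qquad0<\epsilon_i\leqs2^{-i},
\end{align*}
and points $z_i\in\mathcal{C}$ with $g(z_i)>g(y_i)$. Let $g_i$ be the $i$-th partial sum. Once $\epsilon_1,\ldots,\epsilon_i$ are fixed, $g_{i-1}$ is Lipschitz near $y_i$. As $\alpha<1$, the point $y_i$ is a strict local minimum of $g_i$. Since $y_i\in\overline{\mathcal{C}}\setminus\mathcal{C}$, there is $z_i\in\mathcal{C}$ with $g_i(z_i)>g_i(y_i)$. We take the later coefficients so small that this strict inequality persists for $g$. The function $g$ is continuous and $k$-subharmonic, and its maximum over $K'$ is attained at some $y_i$. Then $z_i\notin\widehat{K'}$, a contradiction. \hfill$\square$

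\section*{Declaration on the use of AI}
This manuscript, including its proofs, was produced by an AI model and has not been refereed.

\end{document}
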